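\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\title{A two-qubit proof of Hansen's characterisation\\ of the von Neumann entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hansen proved that, up to normalisation, $t\log t$ is the only convex function $f$ for which $\rho\mapsto\Tr f(\rho)-\Tr f(\rho_1)$ is convex on every bipartite system. We give a self-contained proof in less than a page. A diagonal family of $4\times4$ matrices shows that $x\mapsto f(sx)+f(tx)-f((s+t)x)$ is convex, and an entangled family shows that it is concave. It is therefore affine, and Cauchy's functional equation determines $f$. The proof assumes no smoothness and uses the hypothesis only for two qubits.
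\end{abstract}

\section{Introduction}

Let $f\colon(0,\infty)\to\R$ be convex. For a positive definite operator $\rho$ on a finite-dimensional space $\mathcal H_1\otimes\mathcal H_2$, let $\rho_1$ be its partial trace over $\mathcal H_2$, and put
\[
F(\rho)=\Tr f(\rho)-\Tr f(\rho_1).
\]
Hansen \cite{Hansen} calls $f$ \emph{entropic} if $F$ is convex on the positive definite operators of every such system. His main theorem \cite[Theorem 4.2]{Hansen} states that an entropic function with $f(1)=0$ and $f'(1)=f''(1)=1$ equals $t\log t$. We prove it in the following stronger form.

\begin{theorem}\label{main}
Let $f\colon(0,\infty)\to\R$ be convex, and suppose that $F$ is convex on the positive definite operators on $\C^2\otimes\C^2$. Then
\[
f(t)=a+bt+c\,t\log t\qquad(t>0)
\]
for some $a,b\in\R$ and $c\ge0$. In particular, if $f(1)=0$ and $f'(1)=f''(1)=1$, then $f(t)=t\log t$.
\end{theorem}

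The converse, that $t\log t$ is entropic, is a theorem of Lieb and Ruskai \cite{LR}. It is not used here.

\paragraph{Previous work.}
The only earlier proof of Hansen's theorem that I know of is the original one, which has three parts. First, $f$ is shown to be smooth, by mollification and the integral representation of operator monotone functions. Second, $1/f''$ is shown to be superadditive, using second Fr\'echet differentials and Ando's description of the operator harmonic mean. Third, $1/f''$ is shown to be concave, using Stinespring's theorem and a characterisation \cite{HZ} of the matrix entropies of Chen and Tropp \cite{CT}. Together these force $1/f''$ to be linear.

There are related uniqueness theorems for Bregman divergences. Jiao, Courtade, No, Venkat and Weissman \cite{Jiao} showed that, on an alphabet of at least three letters, a Bregman divergence satisfying the data processing inequality is a multiple of the relative entropy. Harremo\"es \cite{Harremoes} proved a quantum counterpart. For differentiable $f$, convexity of $F$ says that the Bregman divergence of $\Tr f$ decreases under partial traces, so these results suggest a second route to Hansen's theorem. In addition to their proofs, that route requires passing from partial traces to more general maps and dealing with the regularity of $f$.

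\paragraph{What is new.}
The contribution is the proof in Section~\ref{proof}. Its key observation is that two explicit families of matrices produce the same scalar function with opposite signs, which turns the convexity hypothesis directly into an identity. None of the tools or theorems listed above is needed. The proof also reduces the hypothesis from all bipartite systems to two qubits.

The ingredients have precedents. The diagonal family is the scalar case of the block matrices in \cite[Proposition 2.3]{Hansen}. The entangled family is a regularised purification, the simplest case of the dilation used in \cite[Lemma 2.2]{Hansen}. Recovering $t\log t$ from the scaling behaviour of $f(s)+f(t)-f(s+t)$ is a classical theme in the axiomatics of Shannon entropy, where homogeneity of this expression is assumed; see \cite{KM,Sobieszek}.

Section~\ref{complements} is not needed for Theorem~\ref{main}. It gives a version for operators of trace one and shows that the use of entanglement cannot be avoided.

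\section{Proof of Theorem \ref{main}}\label{proof}

We use two textbook facts. A convex function on an open interval is continuous and is an indefinite integral of its right derivative, which is nondecreasing. A monotone function $u$ on $(0,\infty)$ or $\R$ that is \emph{additive}, meaning $u(s+t)=u(s)+u(t)$, satisfies $u(t)=t\,u(1)$: additivity gives this for rational $t$, and monotonicity then gives it for all $t$.

\paragraph{Step 1.} \emph{For all $s,t>0$, the function}
\[
D(x)=f(sx)+f(tx)-f\bigl((s+t)x\bigr),\qquad x>0,
\]
\emph{is affine.}

Use the basis $|00\rangle,|01\rangle,|10\rangle,|11\rangle$. Both matrices $\rho$ below are positive definite and depend affinely on $x$, so in both cases $F(\rho)$ is convex in $x$.

First take $\rho=\diag(sx,tx,1,1)$. Then $\rho_1=\diag((s+t)x,2)$, so $F(\rho)=D(x)+2f(1)-f(2)$. Hence $D$ is convex.

Next take $\rho=x|\psi\rangle\langle\psi|+\varepsilon I$, where $|\psi\rangle=\sqrt s\,|00\rangle+\sqrt t\,|11\rangle$ and $\varepsilon>0$. Its eigenvalues are $(s+t)x+\varepsilon,\varepsilon,\varepsilon,\varepsilon$, and $\rho_1=\diag(sx+2\varepsilon,\,tx+2\varepsilon)$. Thus
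\[
F(\rho)-3f(\varepsilon)=f\bigl((s+t)x+\varepsilon\bigr)-f(sx+2\varepsilon)-f(tx+2\varepsilon)
\]
is convex in $x$. As $\varepsilon\downarrow0$, the right side tends pointwise to $-D(x)$. Hence $-D$ is also convex, and $D$ is affine.

\paragraph{Step 2.} \emph{Solving for $f$.}

Let $\varphi$ be the right derivative of $f$. By Step 1, the right derivative of $D$,
\[
s\,\varphi(sx)+t\,\varphi(tx)-(s+t)\,\varphi\bigl((s+t)x\bigr),
\]
has the same value at $x$ as at $1$. This says that, for each fixed $x>0$, the function
\[
u(t)=t\,\bigl[\varphi(tx)-\varphi(t)\bigr],\qquad t>0,
\]
is additive. Since $\varphi$ is nondecreasing, $u\ge0$ if $x\ge1$ and $u\le0$ if $x\le1$. An additive function of constant sign on $(0,\infty)$ is monotone, so $u(t)=t\,u(1)$. That is,
\[
\varphi(tx)-\varphi(t)=\varphi(x)-\varphi(1)\qquad(t,x>0).
\]
The nondecreasing function $y\mapsto\varphi(e^y)-\varphi(1)$ is therefore additive, and so $\varphi(t)=\varphi(1)+c\log t$ with $c\ge0$. Integrating gives $f(t)=a+bt+c\,t\log t$.

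The normalisation reads $a+b=0$, $b+c=1$ and $c=1$, which gives $f(t)=t\log t$. \qed

\section{Two complements}\label{complements}

Hansen's hypothesis, like ours, involves operators of arbitrary trace. The same proof works for \emph{states}, that is, for trace one, if $\mathcal H_1$ has one more dimension.

\begin{proposition}\label{states}
Let $f\colon(0,1)\to\R$ be convex, and suppose that $F$ is convex on the positive definite states on $\C^3\otimes\C^2$. Then $f(t)=a+bt+c\,t\log t$ on $(0,1)$ for some $a,b\in\R$ and $c\ge0$.
\end{proposition}

\begin{proof}
Write $\C^3\otimes\C^2=(\C^2\otimes\C^2)\oplus\C^2$. Let $\sigma$ be positive definite on $\C^2\otimes\C^2$, put $r=1-\Tr\sigma$, and suppose $0<\delta<r$. The state $\rho=\sigma\oplus\diag(r-\delta,\delta)$ depends affinely on $\sigma$, and $\rho_1=\sigma_1\oplus r$. Hence
\[
F(\rho)-f(\delta)=F(\sigma)+f(r-\delta)-f(r)
\]
is convex in $\sigma$. Letting $\delta\downarrow0$ shows that $F$ is convex on the positive definite $\sigma$ with $\Tr\sigma<1$.

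Now repeat Step 1, using $\diag(sx,tx,\varepsilon,\varepsilon)$ as the first family. On any compact subinterval of $0<x<1/(s+t)$, both families have trace less than $1$ for small $\varepsilon$. So $D$ is affine on $(0,1/(s+t))$.

Fix $x\in(0,1)$. As in Step 2, the function $u(t)=t[\varphi(tx)-\varphi(t)]$ is nonpositive on $(0,1)$ and satisfies $u(s+t)=u(s)+u(t)$ whenever $s+t<1$. Thus $u$ is monotone, and $u(qt)=q\,u(t)$ whenever $q$ is rational and $t,qt\in(0,1)$. It follows that $u(t)/t$ is constant. So $\varphi(tx)-\varphi(t)-\varphi(x)$ is independent of $t$, and by symmetry it is a constant $k$. Then $y\mapsto\varphi(e^{-y})+k$ is additive and nonincreasing on $(0,\infty)$. Hence $\varphi(t)=c\log t-k$ with $c\ge0$, and we integrate as before.
\end{proof}

An operator is \emph{separable} if it is a sum of operators $A\otimes B$ with $A,B\ge0$. Part (a) of the next result shows that Hansen's theorem fails if convexity is required only on separable operators. It extends \cite[Theorem 3.5]{Hansen}, which treats block diagonal operators. Part (b) shows that $\C^3$ cannot be replaced by $\C^2$ in Proposition~\ref{states}, in analogy with the exceptional role of binary alphabets in \cite{Jiao}.

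\begin{proposition}
For $f(t)=-\log t$, the function $F$ is convex
\begin{enumerate}
\item[(a)] on the separable positive definite operators of any finite-dimensional bipartite system;
\item[(b)] on the positive definite states on $\C^2\otimes\C^n$, for every $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $F(\rho)=\log\det\rho_1-\log\det\rho$. Its second derivative at $\rho$ in a Hermitian direction $h$ is $\Tr X^2-\Tr Y^2$, where
\[
X=\rho^{-1/2}h\rho^{-1/2},\qquad Y=\rho_1^{-1/2}h_1\rho_1^{-1/2}.
\]
We must show that $\Tr Y^2\le\Tr X^2$.

(a) Since $A\otimes B\le(\Tr B)\,A\otimes I$ for $A,B\ge0$, a separable $\rho$ satisfies $\rho\le\rho_1\otimes I$; this is the reduction criterion \cite{HH}. Put $K=(\rho_1^{-1}h_1\rho_1^{-1})\otimes I$ and $Z=\rho^{1/2}K\rho^{1/2}$. Then
\[
\Tr XZ=\Tr hK=\Tr Y^2,\qquad
\Tr Z^2=\Tr\rho K\rho K\le\Tr\rho K(\rho_1\otimes I)K=\Tr Y^2 .
\]
Hence $0\le\Tr(X-Z)^2\le\Tr X^2-\Tr Y^2$.

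(b) Only directions with $\Tr h=0$ occur. Let $\alpha$ and $\beta$ be the smallest and largest eigenvalues of $X$. Taking the partial trace of $\alpha\rho\le h\le\beta\rho$ shows that $\alpha I\le Y\le\beta I$. Since $\Tr\rho_1Y=\Tr h=0$, the two eigenvalues of $Y$ satisfy $\alpha\le\mu_1\le0\le\mu_2\le\beta$. Therefore $\Tr Y^2\le\alpha^2+\beta^2\le\Tr X^2$.
\end{proof}

\end{document}
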